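\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tp}{\mathrm{top}}

\title[The length of the core variety iteration]{The multidimensional truncated Moment Problem: The Length of the Core Variety Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set of atoms of a truncated moment functional is the last member of a descending chain of zero sets. For polynomials of degree at most $d$ on a closed subset of $\R^n$ we prove that it is reached after at most $\binom{n+d-1}{d}$ steps, and that this bound is optimal for all $n$ and $d$. On the whole space $\R^n$ the bound gives the true order of growth, both for fixed $n$ and for fixed $d\geq 4$. We also determine when a single step suffices on $\R^n$.
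\end{abstract}

\maketitle

\textbf{Key words:} truncated moment problem, core variety, moment cone, Hilbert function

\section{Introduction}

Let $n,d\geq 1$, let $\cA_d$ be the space of real polynomials in $n$ variables of degree at most $d$, and let $\cK\subseteq\R^n$ be closed. A linear functional $L$ on $\cA_d$ is a \emph{$\cK$-moment functional} if there is a positive Radon measure $\mu$ on $\cK$, called a representing measure, such that
\[L(p)=\int_\cK p\,d\mu\quad\text{for}\quad p\in\cA_d.\]
Denote by $\cW(L)$ the set of points that are atoms of some representing measure. Di~Dio and Schm\"udgen \cite{dDS} proved that $\cW(L)$ is the core variety introduced by Fialkow \cite{F}. This is the last member of a chain $\cK=\cV_0(L)\supseteq\cV_1(L)\supseteq\dots$, in which each set consists of the common zeros of those $p\in\ker L$ that are nonnegative on the preceding set. Our question is: {\it How many steps are needed to arrive at $\cW(L)$?}

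For a finite-dimensional function space $E$, the bound given in \cite{dDS} is $\dim E$. Blekherman and Fialkow \cite{BF}, who obtained the description of $\cW(L)$ independently and treated arbitrary functionals, lowered it to $\dim E-1$. They also showed that this is attained by a space of non-polynomial functions. For $\cA_d$ their bound reads $\binom{n+d}{d}-1$. Polynomial examples that need two steps are given in \cite{dDS} and \cite{dDS2}. We know of no better upper bound for $\cA_d$, and of no earlier example on $\R^n$ that needs three steps.

The iteration is a form of the facial reduction of Borwein and Wolkowicz \cite{BW}, and its length corresponds to the singularity degree \cite{St}, \cite{WW}. Hilbert functions have been applied to a different invariant of the moment cone, the Carath\'eodory number, in \cite{dDK}.

In this paper we find the optimal bound for polynomials. Our main result (Theorems \ref{upper} and \ref{sharp}) is that
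\[\cW(L)=\cV_N(L),\qquad N:=\binom{n+d-1}{d},\]
for all closed sets $\cK$ and all $\cK$-moment functionals $L\neq0$, and that for no pair $(n,d)$ can $N$ be replaced by $N-1$. In two variables, for instance, the bound $d(d+3)/2$ of \cite{BF} becomes $d+1$.

The paper is arranged as follows. Section \ref{prelim} contains the definitions and a criterion for long chains. The upper bound is proved in Section \ref{secupper}, in a finer form that involves the Hilbert function of $\cK$, and its optimality in Section \ref{secsharp}. The remaining sections concern $\cK=\R^n$. In Sections \ref{secdegree} and \ref{secvariables} we show that the largest number of steps has order $d^{n-1}$ for fixed $n$ and order $n^d$ for fixed $d\geq4$ (Theorem \ref{order}). In the plane it is $d/2+O(1)$ (Theorem \ref{plane}). Its exact value for $\cK=\R^n$ is not determined in general. In Section \ref{secone} we list all $(n,d)$ for which one step is always enough (Theorem \ref{onestep}).

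\section{Moment functionals and the core variety}\label{prelim}

Throughout, $\cK\subseteq \R^n$ is closed and $L\neq 0$ is a $\cK$-moment functional on $\cA_d$. We write $\cZ(p)$ for the real zero set of $p$, $l_x$ for the evaluation at $x$, and $\cI_d(X)$ for the space of polynomials of degree at most $d$ that vanish on $X$. Note that $N=\dim\cA_d-\dim\cA_{d-1}$.

\begin{dfn}
Put $\cV_0(L)=\cK$ and, for $j\geq1$,
\begin{align*}
\cN_j(L)&=\{p\in\cA_d: L(p)=0,\ p\geq0\text{ on }\cV_{j-1}(L)\},\\
\cV_j(L)&=\{x\in\cK: p(x)=0\text{ for all }p\in\cN_j(L)\}.
\end{align*}
The \emph{length} $\ell(L)$ is the least $k\geq 0$ such that $\cV_k(L)=\cV_{k+1}(L)$. The largest length of a $\cK$-moment functional on $\cA_d$ is denoted by $\ell_d(\cK)$.
\end{dfn}

We usually abbreviate these sets by $\cN_j$ and $\cV_j$. The $\cN_j$ increase and the $\cV_j$ decrease. The set $\cV_1(L)$ is called $\cV_+(L)$ in \cite{dDS}. We use the following result of \cite[Section 6]{dDS} and \cite[Section 2]{BF}.

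\begin{prop}\label{core}
The length $\ell(L)$ is finite, $\cV_j(L)=\cW(L)$ for $j\geq\ell(L)$, and every representing measure of $L$ is supported on $\cW(L)$.
\end{prop}

As in \cite{dDS}, let $p_j$ be the sum of a maximal linearly independent subset of $\cN_j$. Then
\begin{equation}\label{generator}
p_j\in\cN_j\quad\text{and}\quad \cV_j=\cV_{j-1}\cap\cZ(p_j).
\end{equation}
Further, if $L(p)=0$ and $p\geq0$ on $\cW(L)$, then $p\in\cN_{\ell(L)+1}$. Hence
\begin{equation}\label{cut}
\cW(L)\subseteq Y,\quad L(p)=0,\quad p\geq0\text{ on }Y\quad\Longrightarrow\quad\cW(L)\subseteq Y\cap\cZ(p).
\end{equation}
All our long chains come from the next lemma. Its triangular pattern is that of the standard semidefinite programs with large singularity degree, see \cite{St}.

\begin{lem}\label{criterion}
Let $W\subseteq\cK$ be finite and nonempty, let $L=\sum_{w\in W}l_w$, and let $K_1,\dots,K_k\subseteq\cK$. Suppose that:
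\begin{itemize}
\item[\em (i)] For $2\leq j\leq k$, each $p\in\cI_d(W)$ that vanishes on $K_{j+1},\dots,K_k$ and is nonnegative on $K_{j-1}\cup K_j$ also vanishes on $K_j$.
\item[\em (ii)] $K_k\not\subseteq\cW(L)$.
\end{itemize}
Then $\ell(L)\geq k$.
\end{lem}
\begin{proof}
Since $W\subseteq\cV_{j-1}$, we have $\cN_j\subseteq\cI_d(W)$. Suppose that $j<k$ and that $\cV_{j-1}$ contains $K_j,\dots,K_k$, as it does for $j=1$. By (i), each $p\in\cN_j$ vanishes on $K_k$, then on $K_{k-1}$, and so on down to $K_{j+1}$. So $\cV_j$ contains $K_{j+1},\dots,K_k$. By induction $K_k\subseteq\cV_{k-1}$, and (ii) gives $\cV_{k-1}\neq\cW(L)$.
\end{proof}

\section{An upper bound for the length}\label{secupper}

For $X\subseteq\R^n$ let $H_X(e)=\dim(\cA_e\lceil X)$ be the affine Hilbert function, and put
\[\delta(X):=H_X(d)-H_X(d-1).\]
Clearly, $0\leq\delta(X)\leq N$.

\begin{lem}\label{drop}
Let $p\in\cA_d$ and $Y=X\cap\cZ(p)$. If $X\setminus Y$ is infinite, then $\delta(Y)<\delta(X)$.
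\end{lem}
\begin{proof}
Let $J_e$ be the kernel of the restriction map $\cA_e\lceil X\to\cA_e\lceil Y$. Then $J_{d-1}\subseteq J_d$ and $\delta(X)-\delta(Y)=\dim J_d-\dim J_{d-1}$. Assume that $J_d=J_{d-1}$. Then $x_iJ_d=x_iJ_{d-1}\subseteq J_d$ for all $i$. Since $p\lceil X\in J_d$, the space $J_d$ contains $(pf)\lceil X$ for every polynomial $f$. These functions take arbitrary values on any finite subset of $X\setminus Y$, which contradicts $\dim J_d<\infty$.
\end{proof}

The next lemma extends the observation in \cite{BF} that the iteration ends at most one step after reaching a finite set. Compare also the treatment of polyhedral faces in \cite{LMT}.

\begin{lem}\label{finite}
If $\cV_{j-1}\setminus\cV_j$ is finite, then $\cV_{j+1}=\cV_j$.
\end{lem}
\begin{proof}
Let $p\in\cN_{j+1}$ and let $p_j$ be as in (\ref{generator}). For large $M$, the polynomial $p+Mp_j$ is positive on the finite set $\cV_{j-1}\setminus\cV_j$. On $\cV_j$ it equals $p\geq0$. Hence it belongs to $\cN_j$, so $p$ vanishes on $\cV_j$.
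\end{proof}

\begin{lem}\label{deltaone}
If $\delta(\cK)\leq1$, then $\ell(L)\leq1$.
\end{lem}
\begin{proof}
By Lemma \ref{finite} we may assume that $\cK$ is infinite. Fix a graded monomial order. Then $H_\cK(e)$ is the number of standard monomials of degree at most $e$ for the vanishing ideal of $\cK$ \cite[Chapter 9]{CLO}. There are infinitely many standard monomials and their divisors are standard, so they occur in every degree. Hence exactly one has degree $d$. A standard monomial of degree $e>d$ therefore has only one divisor of degree $d$. This forces both monomials to be powers of the same variable. Thus
\[H_\cK(e)=H_\cK(d)+e-d\quad\text{for}\quad e\geq d.\]
So the Zariski closure of $\cK$ has dimension one and degree one, that is, it is the disjoint union of a line $C$ and a finite set $S$. For large $e$ we have $H_\cK(e)=e+1+|S|$, whence $H_\cK(d)=d+1+|S|$. This means that for $q\in\cA_d$ the restriction to $C$ (a univariate polynomial of degree at most $d$) and the values on $S$ can be prescribed independently.

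Assume that there is a point $y\in\cV_1\setminus\cV_2$. We construct $q\in\cA_d$ with $q\geq0$ on $\cK$, $q=0$ on $\cV_2$ and $q(y)>0$. Then $q\in\cN_1$, which contradicts $y\in\cV_1$. Let $p_1,p_2$ be as in (\ref{generator}).

If $y\in S$, let $q(y)=1$ and $q=0$ on the rest of $C\cup S$. If $y\in C$ and $p_1\lceil C=0$, then $\cK\cap C\subseteq \cV_1$, and we let $q=p_2$ on $C$ and $q=0$ on $S$.

In the remaining case, choose a coordinate $t$ on $C$ with $t(y)=0$ and write $p_1\lceil C=t^mr(t)$, where $m\geq1$ and $r(0)\neq0$. Let $q=(t^m+\varepsilon r(0))\,r(t)$ on $C$ and $q=0$ on $S$. Choose $\eta>0$ such that $r(0)r(t)>0$ for $|t|\leq\eta$, and let $0<\varepsilon|r(0)|<\eta^m$. On $C$ we then have $q>p_1$ for $|t|\leq\eta$, while $q$ and $p_1$ have the same sign for $|t|\geq\eta$. Also, $q$ vanishes at all zeros of $p_1\lceil C$ other than $y$. So $q$ is as required.
\end{proof}

\begin{thm}\label{upper}
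Every $\cK$-moment functional $L\neq0$ on $\cA_d$ satisfies
\[\ell(L)\leq\max\{1,\delta(\cK)\}\leq N.\]
In particular, $\cW(L)=\cV_N(L)$.
\end{thm}
\begin{proof}
Let $k=\ell(L)\geq2$. By Lemma \ref{finite}, the sets $\cV_{j-1}\setminus\cV_j$ are infinite for $j\leq k-1$. So (\ref{generator}) and Lemma \ref{drop} yield $\delta(\cV_{k-2})\leq\delta(\cK)-(k-2)$. By Proposition \ref{core}, $L$ is also a $\cV_{k-2}$-moment functional. As such it has the chain $\cV_{k-2}\supsetneq\cV_{k-1}\supsetneq\cV_k$, so its length is $2$. Hence $\delta(\cV_{k-2})\geq2$ by Lemma \ref{deltaone}, and $k\leq\delta(\cK)$ follows.
\end{proof}

\begin{rem}
Formula (\ref{generator}) and Lemmas \ref{drop} and \ref{finite} do not use a representing measure. They show that the chain of an arbitrary linear functional is constant from the index $\delta(\cK)+1$ on. By \cite{BF}, a functional $L$ with $L(1)>0$ is a $\cK$-moment functional if and only if its core variety is nonempty. Hence this holds if and only if $\cV_{N+1}(L)\neq\emptyset$.
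\end{rem}

\section{Optimality of the bound}\label{secsharp}

The extremal sets are built by an induction that follows Pascal's rule for $N$. An auxiliary polynomial $F$ keeps track of signs.

Let $F\neq0$ be a polynomial on a real affine space $A$, and let $v\neq0$ be a vector of $A$. We denote by $F_\tp$ the homogeneous part of highest degree, which is a form on the vectors of $A$. We denote by $F^v(x)$ the leading coefficient of $F(x+tv)$ as a polynomial in $t$ with coefficients in the polynomials in $x$. Then $F^v$ is constant on lines of direction $v$, and $(FG)^v=F^vG^v$. If $F^v(x)\neq0$, then $F(x+tv)$ has the sign of $F^v(x)$ for large $t$. If $F_\tp(v)\neq0$, then $F^v$ is the constant $F_\tp(v)$.

\begin{lem}\label{induction}
Let $\dim A=m\geq1$, $e\geq1$ and $k=\binom{m+e-1}{e}$. Let $C\subseteq A$ be a line of direction $v$. Let $F$ be a polynomial such that $F^v\neq0$ on $C$ and, in case $m\geq2$, $F^v$ takes a negative value on $A$. Then there exist a set $W\subseteq A\setminus\cZ(F)$ of $\binom{m+e-1}{m}$ points, a basis $q_1,\dots,q_k$ of $\cI_e(W)$ with $\deg q_1=e$, and closed semialgebraic sets $K_1,\dots,K_{k-1}\subseteq A$ such that, for $j<k$:
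\begin{itemize}
\item[\em (i)] $q_1,\dots,q_{j-1}$ vanish on $K_j$.
\item[\em (ii)] $Fq_j>0$ on $K_j\setminus W$.
\item[\em (iii)] For every $M\in\R$, $F(q_{j+1}+Mq_j)$ takes a negative value on $K_j$.
\end{itemize}
Moreover:
\begin{itemize}
\item[\em (iv)] $q_1,\dots,q_{k-1}$ vanish on $C$, while $q_k\lceil C$ has $e$ simple real zeros and is eventually positive in the direction $v$.
\item[\em (v)] If $m\geq2$, all this remains true for $-q_1$ in place of $q_1$ after a change of $K_1$.
\end{itemize}
\end{lem}
\begin{proof}
For $m=1$ we take $e$ points outside $\cZ(F)$ and a polynomial $q_1$ of degree $e$ with these zeros and the sign required in (iv).

Let $e=1$ and $m\geq2$. Choose $w\in C$ with $F(w)\neq0$, and let $\tau$ be the sign of $F(w)$. Take affine coordinates $y_1,\dots,y_m$ centered at $w$ such that $C$ is the $y_m$-axis, oriented by $v$. Put $W=\{w\}$ and $q_j=y_j$. Let $K_j$ be the arc
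\[y_j=\tau s^2,\qquad y_{j+1}=-\tau s,\qquad y_i=0\ \text{ for }i\neq j,j+1,\qquad 0\leq s\leq\varepsilon,\]
where $\varepsilon>0$ is so small that $\tau F>0$ on it. On $K_j$ we have $Fq_j=|F|s^2$ and $F(q_{j+1}+Mq_j)=|F|(Ms^2-s)$. This gives (i)--(iv). For (v), take $y_1=-\tau s^2$ on $K_1$.

Now let $m,e\geq2$. We use induction on $m+e$.

\emph{Step 1: a hyperplane $B\supseteq C$.} If $m=2$, put $B=C$. If $m\geq3$, fix $c\in C$, choose $x$ in the nonempty open set $\{F^v<0\}$ with $F_\tp(x-c)\neq0$, and let $B$ be a hyperplane containing $C$ and $x$. In both cases $(F\lceil B)^v=F^v\lceil B$, because $F^v$ does not vanish on $C$. So the induction hypothesis applies to $(B,e,C,F\lceil B)$. It yields $W'\subseteq B$, polynomials $q_i'$ on $B$, and sets $K_i'\subseteq B$.

\emph{Step 2: a line $C'$ parallel to $B$.} We claim that there are a vector $u$ of $B$ and a line $C'\not\subseteq B$ of direction $u$ such that $F^u\lceil B\neq0$ and
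\begin{equation}\label{negative}
F^u\cdot(q_1')_\tp(u)<0\quad\text{on}\quad C'.
\end{equation}
If $m=2$, take $u=v$. Then $(q_1')_\tp(u)>0$ by (iv), and we choose a parallel line $C'\neq C$ on which $F^v<0$. If $m\geq3$, neither $F_\tp$ nor $(q_1')_\tp$ is zero on all vectors of $B$. So we can choose $u$ with $F_\tp(u)(q_1')_\tp(u)\neq0$, and by (v) we may assume that this number is negative. Then any line of direction $u$ outside $B$ will do.

Write $B=\cZ(b)$ with $b$ affine-linear and of such a sign that $(Fb)^u=F^ub$ is positive on $C'$. The polynomial $F^ub$ changes sign near each point of $B$ where $F^u\neq0$. So the induction hypothesis applies to $(A,e-1,C',Fb)$. It yields $W''\subseteq A\setminus\cZ(Fb)$, polynomials $q_1'',\dots,q_r''$ with $r=\binom{m+e-2}{e-1}\geq2$, and sets $K_1'',\dots,K_{r-1}''$.

\emph{Step 3: joining the two parts.} Put $W=W'\cup W''$. By Pascal's rule, $|W|=\binom{m+e-1}{m}$. Since
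\[\binom{m+e-1}{m}-\dim\cI_{e-1}(W'')=\binom{m+e-2}{m}=|W''|,\]
polynomials of degree at most $e-1$ take arbitrary values on $W''$. As $b$ has no zero on $W''$, each $q_i'$ can therefore be extended to some $q_{r+i}\in\cI_e(W)$: take any extension of degree at most $e$ and correct it by a multiple of $b$. Put $q_i=bq_i''$ for $i\leq r$. These $r$ polynomials form a basis of the kernel of the restriction map $\cI_e(W)\to\cI_e(W')$. Hence $q_1,\dots,q_k$ is a basis of $\cI_e(W)$.

Put $K_j=K_j''$ for $j<r$ and $K_{r+j}=K_j'$. On $C'$, the polynomial $Fq_r=Fb\,q_r''$ is eventually positive in the direction $u$. Let $K_r\subseteq C'$ be a closed ray of direction $u$ on which it is positive. Along $C'$, the polynomial $q_r$ has degree $e-1$, whereas $q_{r+1}$ has degree $e$ and leading coefficient $(q_1')_\tp(u)$. So (\ref{negative}) gives (iii) for $j=r$. Condition (i) for $j=r$ is condition (iv) for the $q_i''$. All other assertions are inherited from the two parts, since $q_1,\dots,q_r$ vanish on $B$.
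\end{proof}

\begin{thm}\label{sharp}
For all $n,d\geq1$ there exist a closed semialgebraic set $\cK\subseteq\R^n$ and a $\cK$-moment functional $L$ on $\cA_d$ with $\ell(L)=N$. Thus
\[\max_{\cK\subseteq\R^n\ \mathrm{closed}}\ \ell_d(\cK)=\binom{n+d-1}{d}.\]
\end{thm}
\begin{proof}
Apply Lemma \ref{induction} with $A=\R^n$, $e=d$, $F=-1$ and any line $C$. Put $f_j=-q_j$. By (iv) there is a compact segment $K_N\subseteq C$ on which $f_N>0$, and then (i) and (ii) hold for $j=N$ as well. Note that $K_j\not\subseteq W$ for $j<N$ by (iii). Let
\[\cK=W\cup K_1\cup\dots\cup K_N,\qquad L=\sum_{w\in W}l_w.\]
We check the conditions of Lemma \ref{criterion}.

Suppose that $p=\sum_ic_if_i$ vanishes on $K_{j+1},\dots,K_N$ and is nonnegative on $K_{j-1}\cup K_j$. By (i) and (ii) we get successively $c_N=0,\dots,c_{j+1}=0$. So $p=c_jf_j$ on $K_j$, whence $c_j\geq0$. On $K_{j-1}$ we have $p=c_jf_j+c_{j-1}f_{j-1}$, and (iii) excludes $c_j>0$. Hence $p=0$ on $K_j$.

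Next, $f_j$ is nonnegative on $W\cup K_j\cup\dots\cup K_N$, and its zeros in this set lie in $W\cup K_{j+1}\cup\dots\cup K_N$. Applying (\ref{cut}) to $f_1,\dots,f_N$ in turn, we obtain $\cW(L)=W$, which does not contain $K_N$. Therefore $\ell(L)\geq N$. Equality follows from Theorem \ref{upper}.
\end{proof}

\section{The case $\cK=\R^n$: large degree}\label{secdegree}

If $\cK=\R^n$, all sets $\cV_j$ are algebraic, so rays and arcs are no longer available. We use full lines instead, together with a hypersurface $\cZ(h)$ that supplies the changes of sign.

\begin{lem}\label{lines}
Let $h$ be a nonconstant polynomial that divides every polynomial vanishing on $\cZ(h)$. Let $C_1,\dots,C_k$ be distinct lines and $F_1,\dots,F_k$ nonzero polynomials such that:
\begin{itemize}
\item[\em (a)] $\cZ(h)\cup C_1\cup\dots\cup C_k$ is the zero set of a nonnegative element of $\cA_d$.
\item[\em (b)] $F_j$ vanishes on $C_{j+1},\dots,C_k$, and all its zeros on $C_j$ lie on these lines. Every polynomial that vanishes on these lines restricts on $C_j$ to a multiple of $F_j\lceil C_j$.
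\item[\em (c)] $f_j:=(hF_j)\lceil C_j$ has only real zeros, and $\deg f_j=\deg(hF_j)\leq d/2$.
\item[\em (d)] For $j\geq2$ there is a point $z_j\in C_{j-1}\cap C_j$ with $F_j(z_j)\neq0$ such that $h\lceil C_j$ has even order at $z_j$, and $h$ takes both signs on $C_{j-1}\cup C_j$ in every neighborhood of $z_j$.
\end{itemize}
Then $\ell_d(\R^n)\geq k$.
\end{lem}
\begin{proof}
Let $g_j$ be the product of those linear factors of $f_j$ that have odd multiplicity, with the sign chosen so that $f_jg_j\geq0$. Then $\deg(f_jg_j)\leq d$. Choose a set $W_j\subseteq C_j$ of $\lfloor(d-\deg (f_jg_j))/2\rfloor$ points that lie neither on $\cZ(h)$ nor on another line $C_i$. Let $\omega_j$ be a polynomial on $C_j$ of degree $|W_j|$ with these zeros, and put $\sigma_j=f_jg_j\omega_j^2$. Choose a finite set $W_0\subseteq\cZ(h)$ with $\cI_d(W_0)=\cI_d(\cZ(h))$. We apply Lemma \ref{criterion} to $W=W_0\cup\dots\cup W_k$ and $K_j=C_j$.

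Suppose that $p\in\cI_d(W)$ vanishes on $C_{j+1},\dots,C_k$ and is nonnegative on $C_{j-1}\cup C_j$. Then $p=hq$, and $q$ vanishes on $C_{j+1},\dots,C_k$. By (b), $f_j$ divides $p\lceil C_j$. Since $p\lceil C_j\geq 0$, so does $\sigma_j$. The quotient is nonnegative and has degree at most one, so it is a constant $c$. Thus $q=cF_jg_j\omega_j^2$ on $C_j$. If $c\neq0$, then $q(z_j)\neq0$ by (d), and $p=hq$ takes both signs on $C_{j-1}\cup C_j$. So $c=0$, which proves condition (i).

For condition (ii), put $Y_j=\cZ(h)\cup W\cup C_{j+1}\cup\dots\cup C_k$. By (a) and (\ref{cut}), $\cW(L)\subseteq Y_0$. By (c), some multiple of $hF_j$ in $\cA_d$ equals $\sigma_j$ on $C_j$. For $i=j-1,\dots,1$, in this order, we add a multiple of $hF_i$ in $\cA_d$ so that the sum vanishes on $W_i$. This is possible because $hF_i$ has no zero on $W_i$ and $|W_i|\leq d-\deg(hF_i)$. It does not change the values on $\cZ(h)$ or on $C_{i+1},\dots,C_k$. The resulting polynomial vanishes on $Y_j$ and equals $\sigma_j\geq0$ on $C_j$. All zeros of $\sigma_j$ lie in $Y_j$. So (\ref{cut}) gives $\cW(L)\subseteq Y_j$ by induction on $j$, and $Y_k$ does not contain $C_k$.
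\end{proof}

\begin{thm}\label{plane}
For all $d$ we have $\lfloor d/2\rfloor-3\leq\ell_d(\R^2)\leq\lfloor d/2\rfloor+2$.
\end{thm}
\begin{proof}
Suppose that $k=\lfloor d/2\rfloor-3\geq1$. Let $h=y-x^3$, and let $C_j=\cZ(\lambda_j)$ be the tangent to $\cZ(h)$ at $z_j=(a_j,a_j^3)$, where $a_j=(-2)^j$ and $\lambda_j$ is affine-linear. Then
\[h\lceil C_j=-(x-a_j)^2(x-a_{j+1}).\]
So $z_j$ lies on $C_i$ only for $i=j-1,j$, and $h\lceil C_{j-1}$ has a simple zero there. No two of the lines are parallel. Hence Lemma \ref{lines} applies with $F_j=\lambda_{j+1}\cdots\lambda_k$ and with $(h\lambda_1\cdots\lambda_k)^2$ in (a).

For the upper bound we may assume that $p_1\neq0$ in (\ref{generator}). An irreducible factor of $p_1$ with infinitely many real zeros changes sign at all but finitely many of them. Since $p_1\geq0$, it has even multiplicity. So $\cV_1$ is the union of a finite set and at most $\lfloor d/2\rfloor$ irreducible curves. By B\'ezout's theorem, each later $\cV_j$ is the union of a finite set and some of these curves. At most $\lfloor d/2\rfloor$ further steps can lose a curve. By Lemma \ref{finite}, the chain is constant after the first further step that loses none.
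\end{proof}

\begin{prop}\label{largedegree}
If $n,d\geq2$, then $\ell_d(\R^n)\geq\big(\frac{d}{6n}\big)^{n-1}$.
\end{prop}
\begin{proof}
The functional $l_0$ has length $1$, so we may assume that $m:=\lfloor d/(6n)\rfloor+1\geq2$. Choose generic affine-linear functions $\lambda_{i,a}$, where $1\leq i\leq n-1$ and $1\leq a\leq m$. For $\alpha\in\{1,\dots,m\}^{n-1}$ put
\[C_\alpha=\{\lambda_{1,\alpha_1}=\dots=\lambda_{n-1,\alpha_{n-1}}=0\},\qquad h=\prod_{i=1}^{n-1}\prod_{a=1}^{m-1}(\lambda_{i,a}^2-\lambda_{i,a+1}^2).\]
Genericity ensures the following. Any $n$ of the $\lambda_{i,a}$ have exactly one common zero, and no $n+1$ have one. The factors $\lambda_{i,a}\pm\lambda_{i,a+1}$ of $h$ are pairwise nonproportional and are nonconstant on every line $C_\alpha$. If $\alpha$ and $\beta$ differ only in the $i$-th entry, where they have the values $a$ and $a+1$, then $\lambda_{i,a}\pm\lambda_{i,a+1}$ are the only factors of $h$ that vanish at the point $C_\alpha\cap C_\beta$.

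List the tuples $\alpha$ as in the lexicographic order, but let each entry run alternately upwards and downwards. Then consecutive tuples differ by $\pm1$ in a single entry. Let $S_i(\alpha)$ be the set of values that the $i$-th entry takes after $\alpha_i$ while the first $i-1$ entries remain those of $\alpha$. A tuple $\beta$ comes after $\alpha$ if and only if $\beta_i\in S_i(\alpha)$ for the first $i$ with $\beta_i\neq\alpha_i$. Hence
\[F_\alpha=\prod_{i=1}^{n-1}\prod_{a\in S_i(\alpha)}\lambda_{i,a}\]
vanishes on all later lines. Its zeros on $C_\alpha$ are simple. The zero of the factor $\lambda_{i,a}$ lies on the later line obtained by replacing $\alpha_i$ by $a$. This gives condition (b) of Lemma \ref{lines}.

Condition (c) holds because $\deg(hF_\alpha)\leq3(n-1)(m-1)\leq d/2$. For (a) take $h^2\sum_i\prod_a\lambda_{i,a}^2$, whose degree is at most $4n(m-1)\leq d$.

Finally, let $z$ be the point where $C_\alpha$ meets its predecessor. It is the zero on $C_\alpha$ of some $\lambda_{i,a}$ with $a=\alpha_i\pm1\notin S_i(\alpha)$, so $F_\alpha(z)\neq0$. Near $z$, $h$ is $\lambda_{i,a}^2-\lambda_{i,\alpha_i}^2$ times a function without zeros. So $h$ has a double zero at $z$ on each of the two lines, with opposite signs. This is (d). Therefore $\ell_d(\R^n)\geq m^{n-1}$.
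\end{proof}

\section{The case $\cK=\R^n$: many variables}\label{secvariables}

For fixed degree we use a cycle of cuspidal quartic curves, each of which has its cusp on the preceding curve. The underlying fact is classical: the function $x$ is nonnegative on the cusp $y^2=x^3$, but it has no nonnegative polynomial extension to the plane. To fit many curves into few dimensions, we label them by the digits of a counter.

\begin{prop}\label{manyvariables}
If $d\geq4$, $m\geq2$ and $n\geq8md$, then $\ell_d(\R^n)\geq4m^d$.
\end{prop}
\begin{proof}
Put $k=4m^d$ and write each $g\in\Z/k\Z$ as
\[g=c+4(a_1+a_2m+\dots+a_dm^{d-1}),\qquad 0\leq c<4,\quad 0\leq a_i<m.\]
The pair $\lambda_i(g)=(c,a_i)$ is called a \emph{label}, and $c\in\Z/4\Z$ is its \emph{color}. We name $8md$ of the coordinates $X_{i,\lambda}$ and $Y_{i,\lambda}$, where $1\leq i\leq d$ and $\lambda$ runs over the $4m$ labels. For $g'\equiv g+1\pmod 4$ let $\Gamma_{g,g'}$ be the curve given by
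\[X_{i,\lambda_i(g)}=s^4,\quad Y_{i,\lambda_i(g)}=s^2t^2,\quad Y_{i,\lambda_i(g')}=st^3,\quad X_{i,\lambda_i(g')}=t^4\qquad(1\leq i\leq d),\]
where $s^4+t^4=1$ and all other coordinates are zero. Put $\Gamma_g=\Gamma_{g,g+1}$. The point $t=0$ of $\Gamma_g$ is the point $s=0$ of $\Gamma_{g-1}$; call it $z_g$. Let $\omega=\prod_{r=1}^{2d-2}(t-rs)$. Let $W$ consist of all points $z_g$ and of the zeros of $\omega$ on the curves $\Gamma_g$ with $g\neq0$. Put $L=\sum_{w\in W}l_w$.

\emph{Step 1: $\cW(L)\subseteq\bigcup_g\Gamma_g$.} Consider the following equations of degree at most two, which hold on all curves $\Gamma_{g,g'}$.
\begin{itemize}
\item The unnamed coordinates are zero.
\item The product of two coordinates with the same index $i$ and different labels is zero, unless the colors of these labels differ by $\pm1$.
\item The sums $X_c=\sum_aX_{i,(c,a)}$ and $Y_c=\sum_aY_{i,(c,a)}$ do not depend on $i$.
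\item $\sum_cX_c=1$, and $Y_c^2=X_c(X_{c+1}+Y_{c-1})$ for all $c$.
\end{itemize}
At a real solution, for each $i$ at most two labels carry nonzero coordinates. They have colors $c$ and $c+1$, and the colors and values do not depend on $i$. The last equations reduce to
\[X_c+X_{c+1}=1,\qquad Y_c^2=X_cX_{c+1},\qquad Y_{c+1}^2=X_{c+1}Y_c.\]
Hence $X_c,X_{c+1}\geq0$. If $X_{c+1}=0$, we are at a point $z_g$. Otherwise $t=X_{c+1}^{1/4}$ and $s=Y_{c+1}/t^3$ give $Y_c=s^2t^2$ and $X_c=s^4$. So the solution set is $\bigcup\Gamma_{g,g'}$. The sum of the squares of the equations lies in $\cA_4$, so this set contains $\cW(L)$ by (\ref{cut}).

Let $P$ be the sum of all monomials of degree four in the $X_{i,\lambda}$ that vanish on every $\Gamma_g$. Then $P\geq0$ on each $\Gamma_{g,g'}$. Suppose that $g'\neq g+1$, and let $i$ be the least index with $\lambda_i(g')\neq\lambda_i(g+1)$. By the rule for carrying, $\lambda_1(g+1)$ is determined by $\lambda_1(g)$. For $i>1$, the label $\lambda_i(g+1)$ is determined by $\lambda_i(g)$, $\lambda_{i-1}(g)$ and $\lambda_{i-1}(g+1)$. Therefore $P$ contains the monomial
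\[X_{1,\lambda_1(g)}^2X_{1,\lambda_1(g')}^2\quad\text{or}\quad X_{i-1,\lambda_{i-1}(g)}X_{i-1,\lambda_{i-1}(g')}X_{i,\lambda_i(g)}X_{i,\lambda_i(g')},\]
according as $i=1$ or $i>1$. So $P>0$ on $\Gamma_{g,g'}$, except at the points $z_g$ and $z_{g'}$. Now (\ref{cut}) proves the assertion.

\emph{Step 2: restrictions to the curves.} We homogenize $p\in\cA_d$ to degree $d$ by means of the linear form $\sum_\lambda X_{1,\lambda}$, which equals $1$ on all curves. The restriction of $p$ to $\Gamma_g$ is then a binary form $p^g(s,t)$ of degree $4d$. We need three facts.
\begin{itemize}
\item[(A)] The coefficient of $s^{4d-2}t^2$ in $p^g$ equals that of $st^{4d-1}$ in $p^{g-1}$.
\item[(B)] Some monomial of degree $d$ equals $s^{4d-2}t^2$ on $\Gamma_g$, equals $st^{4d-1}$ on $\Gamma_{g-1}$, and vanishes on all other curves $\Gamma_f$.
\item[(C)] For $3\leq r\leq4d-2$, some monomial of degree $d$ equals $s^{4d-r}t^r$ on $\Gamma_g$ and vanishes on all other curves $\Gamma_f$.
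\end{itemize}
Both coefficients in (A) come from the same monomials, namely those with one factor among the $Y_{i,\lambda_i(g)}$ and $d-1$ factors among the $X_{i,\lambda_i(g)}$. For (B) take $Y_{1,\lambda_1(g)}\prod_{i\geq2}X_{i,\lambda_i(g)}$.

For (C), let $0<j<d$. Multiply one of $X_{i,\lambda_i(g)},Y_{i,\lambda_i(g)}$ for each $i\leq j$ and one of $X_{i,\lambda_i(g+1)},Y_{i,\lambda_i(g+1)}$ for each $i>j$. Suppose that this product is not identically zero on $\Gamma_f$. The colors show that $f\equiv g\pmod4$, and then the first $j$ factors show that $f\equiv g\pmod{4m^j}$. So $f+1$ and $g+1$ have the same color and the same first $j$ digits. The other factors show that their remaining digits agree too. Thus $f=g$. On $\Gamma_g$, the exponents of $t$ obtained in this way are all integers in $[3u,2d+2u]$, where $u=d-j$. For $1\leq u\leq d-1$ these intervals cover $[3,4d-2]$.

\emph{Step 3: the chain.} We apply Lemma \ref{criterion} to $K_j=\Gamma_{j-1}$, $1\leq j\leq k$. Put $\sigma=s^2t^2\omega^2$, and let $\gamma>0$ be its coefficient of $s^{4d-2}t^2$.

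Let $1\leq g\leq k-1$, and let $p\in\cI_d(W)$ be nonnegative on $\Gamma_{g-1}\cup\Gamma_g$. The form $p^g$ has $2d$ prescribed double zeros, so it is a constant multiple of $\sigma$. The form $p^{g-1}$ is divisible by $s^2$. By (A), the constant is zero. This is condition (i).

By (C), some $q_0\in\cI_d(W)$ equals $s^4t^{4d-4}$ on $\Gamma_0$ and vanishes on the other curves. For $1\leq g\leq k-1$, (B) and (C) provide $q_g\in\cI_d(W)$ that equals $\sigma$ on $\Gamma_g$, equals $\gamma st^{2d+1}\omega$ on $\Gamma_{g-1}$, and vanishes on the other curves. Each $q_g$ is nonnegative on $W\cup\Gamma_g\cup\dots\cup\Gamma_{k-1}$, and its zeros on $\Gamma_g$ lie in $W$. By Step 1 and (\ref{cut}), applied to $q_0,\dots,q_{k-1}$ in turn, $\cW(L)=W$. This gives condition (ii).
\end{proof}

\begin{thm}\label{order}
Let $n\geq1$, $d\geq4$ and $r=\min\{n-1,d\}$. Then
\[100^{-r}\binom{n+d-1}{d}\leq\ell_d(\R^n)\leq\binom{n+d-1}{d}.\]
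In particular, $\ell_d(\R^n)=\Theta(d^{n-1})$ for fixed $n$, and $\ell_d(\R^n)=\Theta(n^d)$ for fixed $d\geq4$.
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{upper}. Since $\ell_d(\R^n)\geq1$, we may assume that $r\geq1$. We have $N=\binom{n+d-1}{r}\leq(3(n+d-1)/r)^r$.

If $r=n-1$, then $N\leq(6d/r)^r$ and $n\leq 2r$. So Proposition \ref{largedegree} gives $\ell_d(\R^n)\geq(d/(12r))^r\geq72^{-r}N$.

If $r=d$, then $N\leq(6n/d)^d$. Moreover, $\ell_d(\R^n)\geq(n/(16d))^d$. This is trivial for $n<16d$, and otherwise it follows from Proposition \ref{manyvariables} with $m=\lfloor n/(8d)\rfloor$. Hence $\ell_d(\R^n)\geq96^{-r}N$.
\end{proof}

The lower bound gives no information when $n$ and $d$ are both large and of comparable size. We do not know whether $100^{-r}$ can be replaced by an absolute constant.

\section{The equality $\cW(L)=\cV_+(L)$}\label{secone}

The question whether $\cW(L)=\cV_+(L)$ was raised in \cite{dDS}, where it is shown to be equivalent to the exposedness of the face of the moment cone generated by $L$. We now answer it for $\cA_d$ on $\R^n$. The affirmative cases rest on classical facts, see also \cite{FN}. The analogous classification for completely positive cones can be found in \cite{Ni}.

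\begin{thm}\label{onestep}
The following are equivalent:
\begin{itemize}
\item[\em (i)] $\cW(L)=\cV_+(L)$ for every $\R^n$-moment functional $L\neq0$ on $\cA_d$.
\item[\em (ii)] $n=1$, or $d\leq3$, or $(n,d)=(2,4)$.
\end{itemize}
\end{thm}
\begin{proof}
(ii)$\to$(i): For $n=1$ we have $N=1$, and Theorem \ref{upper} applies. If $d\leq3$, nonnegative polynomials have degree at most two, so $\cV_1$ is an affine subspace. Let $\pi$ be an affine projection onto it. For $p\in\cN_2$ we have $p\circ\pi\in\cN_1$, so $p$ vanishes on $\cV_1$.

Let $(n,d)=(2,4)$ and $\cV_1\neq\R^2$. By Hilbert's theorem, nonnegative quartics in two variables are sums of squares. So $\cV_1$ is the common zero set of
\[J=\{f\in\cA_2:L(f^2)=0\}=\cI_2(\cW(L))=\cI_2(\cV_1).\]
If $\cV_1$ is finite, it has at most four points, and they are not four collinear points. Each of them can then be separated from the others by a quadratic polynomial, so $\cV_1=\cW(L)$.

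If $\cV_1$ is infinite, it is a conic, a line, or a line and a point. In each case the real projective zero set of the homogenized space $J$ is the closure of $\cV_1$. Let $y\in\cV_1$. For small $\varepsilon>0$ the functional $L-\varepsilon l_y$ is nonnegative on squares, hence on all nonnegative quartics. By duality it is a nonnegative combination of evaluations of ternary quartic forms at points of the real projective plane. These points lie in the closure of $\cV_1$, because $L-\varepsilon l_y$ annihilates $f^2$ for $f\in J$. So each $p\in\cN_2$ satisfies $0=L(p)\geq\varepsilon p(y)$. Thus $y\in\cV_2$.

(i)$\to$(ii): If (ii) fails, we choose a curve $\Gamma$ and an even number $D$ as follows:
\[\begin{array}{lll}
n\geq3,\ d\geq4:&\Gamma=\{(t^2,t^3,t^4,0,\dots,0)\},&D=4d,\\
n=2,\ d\geq6\text{ even}:&\Gamma=\{(t^2,t^3)\},&D=3d,\\
n=2,\ d\geq5\text{ odd}:&\Gamma=\{(t,t^2)\},&D=2d.
\end{array}\]
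In each case $\Gamma$ is cut out by equations of degree at most $d/2$. In the first case these are $x_3=x_1^2$, $x_2^2=x_1x_3$ and $x_i=0$ for $i>3$. The space $\cA_d\lceil\Gamma$ consists of polynomials in $t$ of degree at most $D$, and it contains all those without a linear term. In particular, it contains $\sigma=\prod_{r=0}^{D/2-1}(t-r)^2$. Let $W\subseteq\Gamma$ be the zero set of $\sigma$, and let $L=\sum_{w\in W}l_w$. Two applications of (\ref{cut}) give $\cW(L)=W$.

Let $p\in\cN_1$. Then $p\lceil\Gamma=c\sigma$ for a constant $c$. In the first two cases $p$ and its gradient vanish at the origin, so $t^4$ divides $p\lceil\Gamma$. In the third case $\deg p\leq d-1$, so $p\lceil\Gamma$ has degree less than $D$. Hence $c=0$ in all cases, and $\Gamma\subseteq\cV_+(L)$. Therefore $\cV_+(L)\neq\cW(L)$.
\end{proof}

\end{document}
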